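\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Metric type and cotype cannot be linearized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a graph of maximal degree $3$ which has Enflo type $2$ and metric cotype $2$, but admits no bi-Lipschitz embedding into any Banach space of finite cotype. A second graph with Enflo type $2$ and metric cotype $2$ embeds into a Banach space if and only if that space has trivial type. More generally, every obstruction to embedding finite metric spaces into $\ell_p$-sums of a Banach space is witnessed by such graphs. We also obtain a version for Lipschitz maps.
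\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ribe \cite{Ribe}, the local theory of a Banach space is determined by its metric. The search for explicit metric forms of local properties is known as the Ribe program (see \cite{Naor}), and for type and cotype it has been very successful. A Banach space has Rademacher type $p$ if and only if it has Enflo type $p$ \cite{IVV}, and it has Rademacher cotype $q$ if and only if it has metric cotype $q$ \cite{MN}. The Maurey--Pisier theorem \cite{MP} also has counterparts in arbitrary metric spaces. Bourgain, Milman, and Wolfson \cite{BMW} proved that the Hamming cubes are the only obstruction to non-trivial metric type, and Causey \cite{Causey} extended this to Lipschitz maps. Mendel and Naor \cite{MN} proved that containing all finite metric spaces is the only obstruction to a variant of finite metric cotype.

These results leave open how much of the metric theory is accounted for by the linear one. Does a metric space with good metric cotype embed into a Banach space of finite cotype? Does a subset of $\ell_1$ which omits the Hamming cubes embed into a Banach space of non-trivial type? Positive answers would reduce questions about such metric spaces to questions about Banach spaces. We show that both answers are negative, even for graphs of bounded degree which have the type and cotype of Hilbert space. We first fix the definitions.

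All embeddings are bi-Lipschitz unless we say otherwise. For metric spaces $M,Y$, we let $c_Y(M)$ be the infimum of $\Lip(f)\Lip(f^{-1})$ over all injections $f:M\to Y$. Graphs carry their shortest path metrics, and $B(z,s)$ is the closed ball with center $z$ and radius $s$.

Following \cite{Causey}, we write $2^n=\{\pm1\}^n$, and $d_i\ee$ is $\ee\in 2^n$ with its $i^{th}$ sign changed. Expectations over finite sets are uniform. A pseudometric space $(M,d)$ has \emph{Enflo type $2$} with constant $T$ if for all $n\in\nn$ and $f:2^n\to M$,
$$\E\, d(f(\ee),f(-\ee))^2\leqslant T^2\sum_{i=1}^n\E\, d(f(\ee),f(d_i\ee))^2.$$
For $m$ even, we say $M$ satisfies the \emph{$(n,m)$ cotype inequality} with constant $\Gamma$ if for all $f:\zz_m^n\to M$,
$$\sum_{j=1}^n\E_x\, d\bigl(f(x+\tfrac m2e_j),f(x)\bigr)^2\leqslant \Gamma^2m^2\,\E_x\E_{\eta\in\{-1,0,1\}^n}\, d(f(x+\eta),f(x))^2.$$
The space $M$ has \emph{metric cotype $2$} if there is $\Gamma$ such that for each $n$ this inequality holds for some even $m$. A Banach space has \emph{trivial type} if it has no Rademacher type $p>1$, and \emph{trivial cotype} if it has no Rademacher cotype $q<\infty$.

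Our main theorem is the following.

\begin{theorem*}
There exist infinite connected graphs $G_1$ and $G_\infty$ of maximal degree $3$, each having Enflo type $2$ and metric cotype $2$, such that for every Banach space $X$,
\begin{enumerate}[(i)]
\item $G_1$ embeds into $X$ if and only if $X$ has trivial type,
\item $G_\infty$ embeds into $X$ if and only if $X$ has trivial cotype.
\end{enumerate}
\end{theorem*}

Thus the Hamming cube $2^n$ requires distortion at least a constant times $\sqrt n$ in either graph, as it does in Hilbert space. Nevertheless every Banach space containing $G_1$ contains all of the cubes uniformly, and every Banach space containing $G_\infty$ contains all finite metric spaces uniformly.

The main theorem follows from a finite statement which is not specific to cubes or grids. Let us call a class of pseudometric spaces \emph{tame} if there are a constant $C$ and even numbers $(m_n)_{n=1}^\infty$ such that every member of the class has Enflo type $2$ with constant $C$, and satisfies the $(n,m)$ cotype inequality with constant $C$ whenever $m$ is a multiple of $m_n$.

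\begin{theorem}\label{finite}
There are a tame class $\mathcal{H}$ of finite connected graphs of maximal degree $3$ and a constant $C$ with the following property. For every finite metric space $Z$ with at least two points, there is $H\in\mathcal{H}$ such that for every Banach space $X$ and every $1\leqslant p\leqslant\infty$,
$$c_{\ell_p(X)}(Z)\leqslant 4\,c_X(H).$$
If $Z$ is a subset of $\ell_1$, then we may also require that $c_{\ell_1}(H)\leqslant C$.
\end{theorem}

In Section 2 we compare these results with earlier work and explain the idea of the proof. In Section 3 we show that the type and cotype of a bounded metric space are inherited from its balls of radius proportional to the diameter. The graphs are constructed in Section 4, and the two theorems are proved in Section 5. In Section 6 we show that a family of Lipschitz maps defined on Banach spaces factors the Hamming cubes if and only if it factors the finite subsets of $G_1$.

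\section{Metric versus linear obstructions}

It is known that a space with Enflo type $2$ may fail to embed into any Banach space of non-trivial type. The square root of any metric has Enflo type $2$, and one can apply this to the expanders of Lafforgue \cite{Lafforgue}. Wasserstein spaces provide geodesic examples for the same reason \cite{ANN}. These obstructions are coarse, and neither part of the main theorem can be obtained in this way. Indeed, every subset of $\ell_1$ embeds coarsely into Hilbert space. Moreover, Cheng and Liu \cite{CL} recently proved that every snowflake of every metric space embeds into a Banach space of finite cotype.

There are also classes in which the absence of cubes does have strong consequences. It implies non-trivial Enflo type in every metric space (see \cite{AI}), and for lamplighter spaces it implies finite Nagata dimension \cite{GRR}. In another direction, Ostrovskii \cite{OstTest} constructed graphs of maximal degree $3$ which are test spaces for type and for cotype. His graphs approximate the relevant normed spaces, and so they contain the usual obstructions.

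Let us call a metric space \emph{universal} if all finite metric spaces embed into it with uniformly bounded distortion. To our knowledge, $G_\infty$ is the first example of a non-universal metric space which embeds into no non-universal Banach space. This bears on the metric cotype dichotomy problem, which asks whether every non-universal space distorts some $n$-point metric by a factor of order $\log n$. The problem is posed in \cite[Question 5]{MNnote} both for metric spaces and for Banach spaces. We do not settle it, but the main theorem shows that the first case cannot be reduced to the second by embedding the space in question.

The proof exploits the possibility of averaging in a Banach space. We glue many copies of $Z$ in a tree-like pattern, so that each pair of points in each copy lies on a long geodesic. From far away the resulting graph $Q$ looks like a tree. We then pass to a cover of $Q$ with large girth, which destroys the copies of $Z$, and we shrink the fibers of this cover until their diameters are comparable to that of $Z$. Apart from two bounded ranges of scales, the new space resembles a tree at every scale. If it is mapped into a Banach space, however, then averaging over the fibers restores the copies of $Z$. The long geodesics prevent the restored copies from collapsing.

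Several ingredients come from elsewhere. The $\ell_1$ geometry of mod $2$ homology covers is due to Arzhantseva, Guentner, and \v{S}pakula \cite{AGS}, and was used for bi-Lipschitz embeddings by Ostrovskii \cite{OstGirth}. The good behavior of graphs of large girth, with the metric truncated at the girth, goes back to the cones of Gromov and Kondo \cite{Kondo}. The passage from long geodesics to averages of short increments is in the spirit of the linearization argument of Johnson, Maurey, and Schechtman \cite{JMS}.

\section{Local-to-global results}

\begin{lemma}\label{type}
Fix $\lambda,T\geqslant 1$ and $s>0$. Let $(M,d)$ be a finite metric space with $\diam M\leqslant\lambda s$. Suppose that for each $z\in M$ there are a space $Y$ having Enflo type $2$ with constant $T$ and a $1$-Lipschitz map $\varphi:M\to Y$ such that
\begin{equation}\label{chart}
d(x,y)\leqslant\lambda\, d_Y(\varphi(x),\varphi(y))\qquad\text{for all }x,y\in B(z,s).
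\end{equation}
Then $M$ has Enflo type $2$ with constant $8\lambda^2T$.
\end{lemma}

\begin{proof}
For $f:2^n\to M$, let
$$e(f)=\Bigl(\sum_{i=1}^n\E\, d(f(\ee),f(d_i\ee))^2\Bigr)^{1/2},\qquad \nu(f)=\min_{z\in M}\bigl(\E\, d(f(\ee),z)^2\bigr)^{1/2}.$$

Step 1: If $\nu(f)\leqslant s/2$, then $\nu(f)\leqslant 3\lambda Te(f)$.

Let $z$ attain the minimum, let $\varphi$ be the corresponding map, and put $e=e(f)$. The set $\Omega=f^{-1}(B(z,s))$ has probability at least $3/4$. Let $\ee,\delta\in 2^n$ be independent. We condition on the set of coordinates where they differ and apply the type inequality in $Y$ to the subcubes spanned by these coordinates. This gives
$$\E_\delta\E_\ee\, d_Y(\varphi f(\ee),\varphi f(\delta))^2\leqslant T^2e^2.$$
Hence there is $\delta\in\Omega$ for which the inner expectation is at most $\frac43T^2e^2$. Let $h(\ee)=d(f(\ee),f(\delta))$. By \eqref{chart}, $\|1_\Omega h\|_2\leqslant\frac{2}{\sqrt3}\lambda Te$. By the scalar Poincar\'e inequality on the cube, $\|h-\E h\|_2\leqslant e/2$. Therefore
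$$\tfrac{\sqrt3}{2}\,\E h\leqslant\|1_\Omega\E h\|_2\leqslant \tfrac{2}{\sqrt3}\lambda Te+\tfrac e2,$$
and $\nu(f)\leqslant\|h\|_2\leqslant\E h+e/2\leqslant 3\lambda Te$.

Step 2: If $e(f)\leqslant s/(8\lambda T)$, then $\nu(f)\leqslant 3\lambda Te(f)$.

We use induction on $n$, the case $n=0$ being trivial. Let $f^+,f^-:2^{n-1}\to M$ be obtained by fixing the last coordinate. Then
$$e(f)^2=\tfrac12e(f^+)^2+\tfrac12e(f^-)^2+\E\, d(f^+(\ee),f^-(\ee))^2.$$
By symmetry we may assume that $e(f^+)\leqslant e(f)$. The inductive hypothesis applies to $f^+$, so
$$\nu(f)\leqslant\nu(f^+)+e(f)\leqslant 4\lambda Te(f)\leqslant s/2.$$
Step 1 now completes the induction.

Finally, $(\E\, d(f(\ee),f(-\ee))^2)^{1/2}$ is at most $2\nu(f)\leqslant 6\lambda Te(f)$ when Step 2 applies. Otherwise it is at most $\lambda s\leqslant 8\lambda^2Te(f)$.
\end{proof}

\begin{lemma}\label{cotype}
For $n\in\nn$, even $k\in\nn$, and $\lambda\geqslant1$, there is an even number $k'=k'(n,k,\lambda)$ with the following property. Suppose $s>0$, $\diam M\leqslant\lambda s$, and every ball of radius $s$ in $M$ satisfies the $(n,k)$ cotype inequality with constant $\Gamma\geqslant 1$. Then $M$ satisfies the $(n,m)$ cotype inequality with constant $3\Gamma$ for every multiple $m$ of $k'$.
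\end{lemma}

\begin{proof}
Let $\kappa=(2k+1)^nk^23^n$, and let $k'\geqslant 8n\lambda^2\kappa$ be a multiple of $k!$. Fix a multiple $m$ of $k'$ and $f:\zz_m^n\to M$. Put
$$D=\E_x\E_\eta\, d(f(x+\eta),f(x))^2,\qquad \Delta_j=\bigl(\E_x\,d(f(x+\tfrac m2e_j),f(x))^2\bigr)^{1/2}.$$
Let $\Omega$ be the set of those $x\in\zz_m^n$ such that $f(x+w)\in B(f(x),s)$ for all $w\in\{-k,\ldots,k\}^n$. Each such $w$ is a sum of $k$ members of $\{-1,0,1\}^n$, so $\E_x\,d(f(x+w),f(x))^2\leqslant k^23^nD$. By Markov's inequality,
\begin{equation}\label{bad}
s^2\,\mathbb{P}(\Omega^c)\leqslant\kappa D.
\end{equation}
For $t\in\zz$, let $\Delta_j(t)=(\E_x1_\Omega(x)\,d(f(x+te_j),f(x))^2)^{1/2}$.

Let $\theta:\zz_k\to\{0,\ldots,k/2\}$ be the distance to $0$, and apply $\theta$ coordinatewise on $\zz_k^n$. If $y\in\zz_k^n$ and $\eta\in\{-1,0,1\}^n$ are uniform and independent, then $\theta(y+\eta)-\theta(y)$ is uniform on $\{-1,0,1\}^n$. Also,
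$$\theta(y+\tfrac k2e_j)-\theta(y)=te_j,\qquad\text{where }t=\tfrac k2-2\theta(y_j).$$
The distribution of $t$ does not depend on $j$. We have $|t|\leqslant k/2$ and $\E t^2\geqslant k^2/12$, the latter because the trapezoid rule overestimates the integral of a convex function.

For $x\in\zz_m^n$, define $g_x:\zz_k^n\to M$ by $g_x(y)=f(x+\theta(y))$. If $x+\theta(y)\in\Omega$ for some $y$, then the range of $g_x$ lies in a ball of radius $s$. Thus for every $x$,
$$\sum_{j=1}^n\E_y1_\Omega(x+\theta(y))\,d\bigl(g_x(y+\tfrac k2e_j),g_x(y)\bigr)^2\leqslant\Gamma^2k^2\,\E_y\E_\eta\, d(g_x(y+\eta),g_x(y))^2.$$
Averaging over $x$, we obtain
\begin{equation}\label{good}
\sum_{j=1}^n\E_t\Delta_j(t)^2\leqslant\Gamma^2k^2D.
\end{equation}

If $0<|t|\leqslant k/2$, we can walk from $x$ to $x+\frac m2e_j$ in $m/(2|t|)$ steps equal to $te_j$. The probability that one of these steps starts outside $\Omega$ is at most $m\mathbb{P}(\Omega^c)$. In that event we use the bound $\diam M\leqslant\lambda s$, and otherwise we use the triangle inequality. With \eqref{bad}, this yields
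$$|t|\Delta_j\leqslant\tfrac m2\Delta_j(t)+k\lambda\sqrt{m\kappa D},$$
which also holds for $t=0$. We square, average over $t$, sum over $j$, and use \eqref{good} to deduce that
$$\frac{k^2}{12}\sum_{j=1}^n\Delta_j^2\leqslant\frac{m^2}{2}\Gamma^2k^2D+2nk^2\lambda^2m\kappa D.$$
Since $m\geqslant 8n\lambda^2\kappa$, we have $\sum_j\Delta_j^2\leqslant(6\Gamma^2+3)m^2D\leqslant 9\Gamma^2m^2D$.
\end{proof}

The two lemmas immediately give the following.

\begin{proposition}\label{local}
Let $\mathcal{Y}$ be a tame class and fix $\lambda\geqslant1$. Consider those finite metric spaces $M$ for which there is $s>0$ such that $\diam M\leqslant\lambda s$ and such that for each $z\in M$, some $1$-Lipschitz map from $M$ into a member of $\mathcal{Y}$ satisfies \eqref{chart}. These spaces form a tame class.
\end{proposition}

\begin{rem}\label{basic}\upshape
Tameness of a class is preserved by passing to subsets, rescalings, $\ell_2$-sums, and images under maps of uniformly bounded distortion. A finite union of tame classes is tame.

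By a \emph{metric tree} we mean a finite weighted tree whose edges are filled in with segments. By a \emph{bouquet} we mean finitely many cycles glued at a single vertex. These spaces form a tame class. Indeed, metric trees are CAT$(0)$, so they satisfy the quadrilateral inequality and have Enflo type $2$ with constant $1$, while bouquets embed into $\ell_2$ with distortion at most $3$. Both embed isometrically into $\ell_1$, which has metric cotype $2$ \cite{MN}. Lemma \ref{cotype}, applied with $\lambda=1$ to finite subsets of $\ell_1$, gives the cotype inequalities for all multiples of suitable $m_n$.

We also recall that a $1$-Lipschitz map from a subset of a finite metric space into a metric tree has a $1$-Lipschitz extension to the whole space. One extends to one point at a time, using the fact that pairwise intersecting balls in a tree have a common point.
\end{rem}

\section{The graphs $H(Z)$}

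We begin with two known facts. The length of a set of edges in a weighted graph is the sum of their lengths, and the \emph{girth} is the least length of a cycle. In a covering graph, each edge has the length of its image.

Let $G$ be a finite connected weighted graph with a base vertex $o$. The vertices of its \emph{homology cover} $\widehat G$ are the pairs $(v,\omega)$, where $v$ is a vertex of $G$ and $\omega$ is a set of edges whose set of vertices of odd degree is $\{o\}\triangle\{v\}$. For each edge $vv'$ of $G$, we join $(v,\omega)$ to $(v',\omega\triangle\{vv'\})$. This is a finite connected cover of $G$. For $x=(v,\omega)$ and $y=(v',\omega')$, we write $\omega(x)=\omega$ and $\omega(x,y)=\omega\triangle\omega'$.

\begin{lemma}[\cite{AGS}]\label{cover}
\begin{enumerate}[(i)]
\item The girth of $\widehat G$ is at least twice that of $G$. In particular, $G$ has finite connected covers of arbitrarily large girth.
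\item The length of $\omega(x,y)$ defines an $\ell_1$ metric on $\widehat G$ which is at most $d_{\widehat G}(x,y)$.
\item If this length is less than the girth of $G$, then $\omega(x,y)$ is a simple path which lifts to a path from $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle in $\widehat G$ projects to a closed, non-backtracking walk which uses each edge an even number of times. The edges used contain a cycle, and $(i)$ follows. Item $(ii)$ is clear. In $(iii)$, $\omega(x,y)$ is a forest whose set of vertices of odd degree is $\{v\}\triangle\{v'\}$. It is therefore a simple path from $v$ to $v'$, possibly empty. Its lift starting at $x$ ends at $(v',\omega\triangle\omega(x,y))=y$.
\end{proof}

\begin{lemma}\label{truncate}
If $\beta$ is an $\ell_1$ metric on a finite set and $r>0$, then $\min\{\beta,r\}$ embeds into $\ell_1$ with distortion at most $2$.
\end{lemma}

\begin{proof}
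Write $\beta(x,y)=\sum_Sw_S|1_S(x)-1_S(y)|$ with $w_S\geqslant0$. Select each set $S$ independently with probability $1-e^{-w_S/r}$. The selected sets generate a partition which separates $x$ from $y$ with probability $1-e^{-\beta(x,y)/r}$. Hence $r(1-e^{-\beta/r})$ is an $\ell_1$ metric, and it lies between $\frac12\min\{\beta,r\}$ and $\min\{\beta,r\}$.
\end{proof}

For the remainder of this section, fix a finite metric space $(Z,d)$ with at least two points and with integer distances. Let
$$r=\diam Z,\qquad N=40r^2,\qquad R=Nr.$$
We construct $H=H(Z)$ in four steps.

Step 1: Consider the complete bipartite graph with two vertices on one side and the set $Z$ on the other. Let $I_0$ be a finite connected cover of this graph with girth at least $10R$, and let $I=\widehat{I_0}$. In $I$ and $I_0$, a vertex $p$ lying over a member of $Z$ is called a \emph{point}, and that member is its \emph{label} $\ell(p)$. The other vertices are called \emph{pieces}. Each point is adjacent to two pieces, and each piece is adjacent to exactly one point with each label.

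Let $V$ be the set of pieces of $I$, and let $Q$ be the set of points of $I$. We make $Q$ into a weighted graph by joining $p$ and $q$ with an edge of length $d(\ell(p),\ell(q))$ whenever they are distinct neighbors of one piece. Note that $\ell:Q\to Z$ is $1$-Lipschitz.

Step 2: Let $M$ be the homology cover of a finite connected cover of $Q$ whose girth exceeds $2r$. Let $\pi:M\to Q$ be the covering map.

Step 3: Let $K$ be the weighted graph with vertex set $M\sqcup Q\sqcup\{*\}$ and the following edges: the edges of $M$, an edge of length $r$ from $x$ to $\pi(x)$ for each $x\in M$, and an edge of length $R$ from $p$ to $*$ for each $p\in Q$. The edges of $Q$ are not included. The girth of $K$ exceeds $2r$. If we put $\pi(p)=p$ for $p\in Q$, then for $u,u'\in M\cup Q$,
\begin{equation}\label{K}
\min\{d_Q(\pi u,\pi u'),2R\}\leqslant d_K(u,u')\leqslant\min\{d_Q(\pi u,\pi u'),2R\}+3r.
\end{equation}
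For the first inequality, a path through $*$ has length at least $2R$, and $\pi$ does not lengthen any other path. For the second, we either pass through $*$ or lift a geodesic of $Q$ to $M$.

Step 4: Let $L\geqslant3$ be an integer which is at least the maximal degree of $K$. Replace each vertex $u$ of $K$ by a path $P_u$ with $L$ vertices, and identify $u$ with one end of $P_u$. Replace each edge $uu'$ of length $w$ by a path of $Lw$ edges from $P_u$ to $P_{u'}$, using distinct vertices of $P_u$ for distinct edges. The resulting graph $H$ has maximal degree $3$. We let $d_H$ be its graph metric divided by $L$. In this normalization the girth of $H$ exceeds $2r$. Since the edges of $K$ have length at least $1$,
\begin{equation}\label{H}
d_K(u,u')\leqslant d_H(x,y)\leqslant 2d_K(u,u')+1\qquad\text{for }x\in P_u,\ y\in P_{u'}.
\end{equation}
In particular, $d_K\leqslant d_H\leqslant3d_K$ on $K$.

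\begin{lemma}\label{tree}
Fix $p\in Q$ and let $U=\{q\in Q:d_Q(p,q)\leqslant R\}$.
\begin{enumerate}[(i)]
\item There are a metric tree $T$ and a map $\varphi:U\to T$ such that for $q,q'\in U$,
$$d_T(\varphi(q),\varphi(q'))\leqslant d_Q(q,q')\leqslant d_T(\varphi(q),\varphi(q'))+r.$$
\item If $p=p_0,v_1,p_1,\ldots,v_N,p_N$ is a non-backtracking walk in $I$ whose labels alternate between $a$ and $b$, then $d_Q(p_0,p_N)=Nd(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball of radius $4R$ about $p$ in $I$ spans a tree $J$, which we root at $p$. Fix $q,q'\in U$. Each edge of $Q$ has length at least $1$ and corresponds to two edges of $I$. Hence a geodesic of $Q$ from $q$ to $q'$ corresponds to a walk in $J$. This walk must visit, in order, the points $q=q_0,q_1,\ldots,q_k=q'$ of the simple path in $J$ from $q$ to $q'$. Since $\ell$ is $1$-Lipschitz,
\begin{equation}\label{sum}
d_Q(q,q')=\sum_{i=1}^kd(\ell(q_{i-1}),\ell(q_i)).
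\end{equation}
This proves $(ii)$, because $Nd(a,b)\leqslant R$.

We build $T$ and $\varphi$ outward from a single point $\varphi(p)$. Suppose $v$ is a piece of $J$ with parent $o$, and $\varphi(o)$ has been defined. Attach a new segment of length $r$ at $\varphi(o)$, and send each child $q$ of $v$ to the point of this segment at distance $d(\ell(o),\ell(q))$ from $\varphi(o)$.

Then $d_T(\varphi(q),\varphi(q'))$ is given by the sum in \eqref{sum} with at most one term changed. The change occurs when the vertex of the path nearest to the root is a piece, say with parent $o$. In that case the corresponding term $d(\ell(q_{i-1}),\ell(q_i))$ is replaced by $|d(\ell(o),\ell(q_{i-1}))-d(\ell(o),\ell(q_i))|$. This decreases the sum by an amount between $0$ and $r$.
\end{proof}

We now prove the three properties of $H$ that we need. The first recovers $Z$ by averaging.

\begin{proposition}\label{average}
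Let $X$ be a Banach space, $Y$ a metric space, and $F:X\to Y$ a $\lambda$-Lipschitz map. Suppose $f:K\to X$ is $1$-Lipschitz and $d_Y(Ff(u),Ff(u'))\geqslant c\,d_K(u,u')$ for all $u,u'\in K$. Then there are $1$-Lipschitz maps $f_v:Z\to X$, $v\in V$, such that for all $a,b\in Z$,
$$\E_v\,d_Y(Ff_v(a),Ff_v(b))\geqslant\Bigl(c-\frac{\lambda}{20r}\Bigr)d(a,b).$$
\end{proposition}

\begin{proof}
For $p\in Q$, let $\bar f(p)$ be the average of $f$ over the fiber $\{x\in M:\pi(x)=p\}$. Each member of the fiber is joined to $p$ by an edge of length $r$, so $\|\bar f(p)-f(p)\|\leqslant r$. If $pq$ is an edge of $Q$, its lifts form a perfect matching between the two fibers, so $\|\bar f(p)-\bar f(q)\|\leqslant d(\ell(p),\ell(q))$. Let $f_v(a)$ be the value of $\bar f$ at the neighbor of $v$ with label $a$. Then $f_v$ is $1$-Lipschitz.

Fix $a\neq b$. The pieces of $I$, together with the points labeled $a$ or $b$, span a disjoint union of cycles. Orient these cycles. Choose $v_1\in V$ uniformly, and let $p_0,v_1,p_1,\ldots,v_N,p_N$ follow the oriented cycle through $v_1$. Then each $v_i$ is uniformly distributed. By Lemma \ref{tree}$(ii)$ and \eqref{K}, $d_K(p_0,p_N)\geqslant Nd(a,b)$. Therefore
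$$cNd(a,b)-2\lambda r\leqslant d_Y(F\bar f(p_0),F\bar f(p_N))\leqslant\sum_{i=1}^Nd_Y(Ff_{v_i}(a),Ff_{v_i}(b)).$$
We take expectations, divide by $N=40r^2$, and use $d(a,b)\geqslant1$.
\end{proof}

For a non-empty subset $A$ of $H$, let
$$d_{H/A}(x,y)=\min\{d_H(x,y),\ d_H(x,A)+d_H(y,A)\}.$$
This is the distance in the graph obtained by contracting $A$ to one vertex.

\begin{proposition}\label{tame}
The class of all of the graphs $H(Z)$ is tame.
\end{proposition}

\begin{proof}
We apply Proposition \ref{local} twice, first at scale $r$ and then at scale $R$.

Let $\sigma=\min\{d_H,r\}$. Since the girth of $H$ exceeds $2r$, on each ball of radius $r/2$ the metric $\sigma$ agrees with the metric of a shortest path tree from the center. By Remark \ref{basic}, this isometry into a tree extends to a $1$-Lipschitz map on $(H,\sigma)$. Proposition \ref{local}, with $\lambda=2$, shows that the spaces $(H,\sigma)$ form a tame class.

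Let $A$ be obtained from $H$ by removing the interior vertices of the paths which replace the edges at $*$. Write $A=A_0\sqcup P_*$. Then $d_H(A_0,P_*)\geqslant R$, and $\tau=d_{H/A}$ is the pseudometric of a bouquet. By \eqref{H}, each member of $A_0$ is within distance $4r$ of $Q$, and $\diam H\leqslant5R$.

We claim that for each $z\in H$ there is a $1$-Lipschitz map $\varphi$ from $H$ into a metric tree $T$ such that
\begin{equation}\label{three}
d_H(x,y)\leqslant3d_T(\varphi(x),\varphi(y))+44\sigma(x,y)+4\tau(x,y)\qquad\text{for }x,y\in B(z,R/20).
\end{equation}
Let $W=Q\cap B(z,R/4)$. For $q,q'\in W$, \eqref{K} and \eqref{H} give $d_Q(q,q')\leqslant d_H(q,q')\leqslant R/2$. If $W$ is non-empty, apply Lemma \ref{tree}$(i)$ with some $p\in W$. The resulting map is $1$-Lipschitz on $(W,d_H)$, and we let $\varphi$ be a $1$-Lipschitz extension from $W$ to $H$. If $W$ is empty, let $\varphi$ be constant.

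Fix $x,y\in B(z,R/20)$ and write $\tau=\tau(x,y)$. There is nothing to prove if $d_H(x,y)$ equals $\sigma(x,y)$ or $\tau$. Otherwise
$$\sigma(x,y)=r\qquad\text{and}\qquad\tau=d_H(x,A)+d_H(y,A)<R/10.$$
Points of $A$ nearest to $x$ and to $y$ are then less than $R$ apart, so they both lie in $P_*$ or both lie in $A_0$. In the first case, $d_H(x,y)\leqslant\tau+1\leqslant\tau+r$.

In the second case, choose $q,q'\in Q$ within distance $4r$ of these nearest points. Then $d_H(x,q)+d_H(y,q')\leqslant\tau+8r$, and $q,q'\in W$ because $4r\leqslant R/10$. By \eqref{H}, \eqref{K}, and Lemma \ref{tree},
\begin{align*}
d_H(q,q')&\leqslant3\bigl(d_Q(q,q')+3r\bigr)\leqslant3d_T(\varphi(q),\varphi(q'))+12r\\
&\leqslant3d_T(\varphi(x),\varphi(y))+3(\tau+8r)+12r.
\end{align*}
Adding $\tau+8r$ gives \eqref{three}.

Now map $x$ to $(\varphi(x),x,x)$ in the $\ell_2$-sum of $T$, $(H,\sigma)$, and $(H,\tau)$, and divide the distance in this sum by $\sqrt3$. These targets form a tame class. The map is $1$-Lipschitz, and by \eqref{three} it satisfies \eqref{chart} with $s=R/20$ and $\lambda=100$. Since $\diam H\leqslant100s$, Proposition \ref{local} applies.
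\end{proof}

In the next proof, $\lesssim$ and $\approx$ indicate universal constants.

\begin{proposition}\label{ellone}
If $Z$ is isometric to a subset of $\ell_1$, then $c_{\ell_1}(H(Z))\lesssim1$.
\end{proposition}

\begin{proof}
Step 1: There is $\Phi_1:Q\to\ell_1$ with $\|\Phi_1(p)-\Phi_1(q)\|\approx\min\{d_Q(p,q),R\}$.

Write $d(a,b)=\sum_{S\subset Z}w_S|1_S(a)-1_S(b)|$ with $w_S\geqslant0$. Recall that each $p\in Q$ is a vertex of $\widehat{I_0}$, and so determines a set $\omega(p)$ of edges of $I_0$. For a piece $v$ of $I_0$ and $S\subset Z$, let $\chi_{v,S}(p)\in\{0,1\}$ be the parity of the number of edges in $\omega(p)$ which join $v$ to a point with label in $S$. Then
$$\beta(p,q)=|\omega(p,q)|+\sum_v\sum_Sw_S|\chi_{v,S}(p)-\chi_{v,S}(q)|$$
is an $\ell_1$ metric. If $pq$ is an edge of $Q$, then $\beta(p,q)=2+d(\ell(p),\ell(q))$. Hence $\beta\leqslant3d_Q$.

Conversely, suppose $\beta(p,q)<R$. By Lemma \ref{cover}, $\omega(p,q)$ is a simple path which lifts to a path from $p$ to $q$. Each piece $v$ on this path meets exactly two of its edges. If these lead to points labeled $a$ and $b$, then $v$ contributes $d(a,b)$ to $\beta(p,q)$. Thus $\beta(p,q)\geqslant d_Q(p,q)$. We have shown that $\min\{\beta,R\}\approx\min\{d_Q,R\}$, and Lemma \ref{truncate} provides $\Phi_1$.

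Step 2: There is $\Phi:K\to\ell_1$ with $\|\Phi(u)-\Phi(u')\|\approx d_K(u,u')$.

By Lemmas \ref{cover} and \ref{truncate}, there is $\Phi_2:M\to\ell_1$ with $\|\Phi_2(x)-\Phi_2(y)\|\approx\min\{d_M(x,y),r\}$. After translating, we may assume that $\|\Phi_1\|\lesssim R$ and $\|\Phi_2\|\lesssim r$ everywhere. Define $\Phi:K\to\ell_1\oplus_1\ell_1\oplus_1\ell_1(Q\cup\{*\})$ by
$$\Phi(x)=(\Phi_1(\pi x),\Phi_2(x),0),\qquad\Phi(p)=(\Phi_1(p),0,re_p),\qquad\Phi(*)=(0,0,Re_*)$$
for $x\in M$ and $p\in Q$. Checking the three kinds of edges shows that $\Lip(\Phi)\lesssim1$.

For the lower bound, fix $u\neq u'$. If one of them is $*$, then $\|\Phi(u)-\Phi(u')\|\geqslant R\geqslant d_K(u,u')/2$. If $u,u'\in M$ and $d_M(u,u')<r$, we use $\Phi_2$ and the inequality $d_K\leqslant d_M$. In all other cases, \eqref{K} gives
$$d_K(u,u')\lesssim\min\{d_Q(\pi u,\pi u'),R\}+r\lesssim\|\Phi(u)-\Phi(u')\|.$$

Step 3: We pass from $K$ to $H$.

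Extend $\Phi$ to be constant on each $P_u$ and affine along each path which replaces an edge. Define $\Theta:H\to\ell_1(K)$ by $\Theta(x)(u)=\max\{0,1-d_H(x,u)\}$. At most two coordinates of $\Theta$ change along any edge of $H$, and $\Theta$ is isometric on each $P_u$. Thus $\Psi=(\Phi,\Theta)$ satisfies $\Lip(\Psi)\lesssim1$. By \eqref{H}, it also satisfies $d_H(x,y)\lesssim\|\Psi(x)-\Psi(y)\|$ on $A'=\bigcup_uP_u$.

For arbitrary $x,y\in H$, we deduce that
$$d_H(x,y)\approx\|\Psi(x)-\Psi(y)\|+d_{H/A'}(x,y).$$
Indeed, either $d_{H/A'}(x,y)=d_H(x,y)$, or we can move $x$ and $y$ into $A'$ at a total cost of $d_{H/A'}(x,y)$. Since $d_{H/A'}$ is the pseudometric of a bouquet, the right side is an $\ell_1$ metric.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\mathcal{H}$ be the class of all of the graphs $H(Z)$, which is tame by Proposition \ref{tame}. First suppose that $Z$ has integer distances, and let $H=H(Z)$. Suppose that $K$ embeds into $X$ with distortion $D$.

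If $D>r$, we send the points of $Z$ to distinct unit basis vectors of $\ell_p\subset\ell_p(X)$. This map has distortion at most $r<D$. If $D\leqslant r$, we normalize the embedding of $K$ to be $1$-Lipschitz and apply Proposition \ref{average} with $F$ the identity of $X$ and $c=1/D$. For $a,b\in Z$, this gives
$$\frac{19}{20D}\,d(a,b)\leqslant\E_v\|f_v(a)-f_v(b)\|\leqslant\max_v\|f_v(a)-f_v(b)\|\leqslant d(a,b).$$
Thus $a\mapsto(f_v(a))_{v\in V}$ embeds $Z$ into $\ell_p(X)$ with distortion at most $20D/19$.

Since $c_X(K)\leqslant3c_X(H)$, in both cases $c_{\ell_p(X)}(Z)\leqslant\frac{60}{19}c_X(H)$. The assertion about $\ell_1$ is Proposition \ref{ellone}.

A general $Z$ is a subset of some $\ell_\infty^k$, or of some $\ell_1^k$ if it lies in $\ell_1$. We perturb its coordinates to be rational and rescale. Since $\frac{60}{19}<4$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the main theorem]
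Given a sequence $(Z_i)_{i=1}^\infty$ of spaces as in Section 4, form a graph $G$ as follows. Take an infinite ray, and join its $i^{th}$ vertex by an edge to a vertex of degree $2$ in $H(Z_i)$. Then $G$ is connected, has maximal degree $3$, and contains each $H(Z_i)$ isometrically.

We can write $d_G=\rho_0+\sum_{i\geqslant1}\rho_i$. Here $\rho_0$ is the distance in the tree obtained by contracting each $H(Z_i)$ to a vertex, and $\rho_i$ is the distance between nearest point projections onto $H(Z_i)$. For any pair of vertices at most three terms are non-zero, so $d_G$ is within a factor $\sqrt3$ of $(\sum_{i\geqslant0}\rho_i^2)^{1/2}$. By Proposition \ref{tame} and Remark \ref{basic}, $G$ has Enflo type $2$ and metric cotype $2$. By the preceding proof, if $G$ embeds into $X$, then the spaces $Z_i$ embed into $\ell_2(X)$ with uniformly bounded distortion.

$(i)$ Let $G_1$ be obtained from the cubes $Z_n=2^n$, where the distance is the number of differing coordinates. If $G_1$ embeds into $X$, then $\ell_2(X)$ contains the cubes uniformly, and so it has trivial type \cite{BMW}. Since type passes from $X$ to $\ell_2(X)$, the space $X$ has trivial type.

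Conversely, suppose $X$ has trivial type, so that it contains the spaces $\ell_1^n$ uniformly \cite{MP}. By Proposition \ref{ellone} and the formula for $d_G$, the graph $G_1$ embeds into $\ell_1$. Hence its finite subsets embed into $X$ with uniformly bounded distortion. By a theorem of Ostrovskii \cite{OstFinite}, a locally finite metric space with this property embeds into $X$.

$(ii)$ Let $G_\infty$ be obtained from an enumeration of all finite metric spaces with integer distances and at least two points. If $G_\infty$ embeds into $X$, then $\ell_2(X)$ is universal, and so it has trivial cotype \cite{MN}. Since cotype passes from $X$ to $\ell_2(X)$, the space $X$ has trivial cotype. Conversely, every locally finite metric space embeds into every Banach space of trivial cotype \cite{BL}.
\end{proof}

\begin{rem}\upshape
The averages in Proposition \ref{average} can be replaced by barycenters in a Hadamard space, since these are $1$-Lipschitz for the $1$-Wasserstein distance \cite{Sturm}. Hadamard spaces have Enflo type $2$, so neither $G_1$ nor $G_\infty$ embeds into one. In particular, our method does not decide whether every Hadamard space embeds into a Banach space of finite cotype. We also note that the numbers $m_n$ given by Lemma \ref{cotype} are large, and we do not claim that $G_\infty$ has \emph{sharp} metric cotype $2$ in the sense of \cite{EMN}.
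\end{rem}

\section{Lipschitz maps}

Let $\mathcal{F}$ be a collection of $\lambda$-Lipschitz maps. Let us say that $\mathcal{F}$ \emph{crudely factors} a class $\mathcal{M}$ of finite metric spaces if there is $c>0$ with the following property: for each $M\in\mathcal{M}$ with at least two points, there are $F:X\to Y$ in $\mathcal{F}$ and a non-constant $f:M\to X$ such that
$$d_Y(Ff(x),Ff(y))\geqslant c\Lip(f)\,d_M(x,y)\qquad\text{for all }x,y\in M.$$
For the Hamming cubes this is equivalent to the definition in \cite{Causey}.

Let $a_n(\mathcal{F})$ be the least $a$ such that $\E\, d_Y(Ff(\ee),Ff(-\ee))\leqslant an\Lip(f)$ for all $F:X\to Y$ in $\mathcal{F}$ and all $f:2^n\to X$, where the edges of the cube have length $1$. The main theorem of \cite{Causey} states, among other things, that $\mathcal{F}$ crudely factors the Hamming cubes if and only if $\limsup_na_n(\mathcal{F})>0$, and that in this case $f$ and $Ff$ can be chosen with distortion arbitrarily close to $1$. When the domains are Banach spaces, the cubes can be replaced by spaces of Enflo type $2$.

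\begin{theorem}\label{maps}
Let $\mathcal{F}$ be a collection of $\lambda$-Lipschitz maps from Banach spaces into metric spaces. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mathcal{F}$ crudely factors the Hamming cubes.
\item $\mathcal{F}$ crudely factors the finite subsets of $G_1$.
\item $\limsup_na_n(\mathcal{F})>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ The graph $G_1$ embeds into $\ell_1$, and each finite subset of $\ell_1$ embeds into some Hamming cube with distortion at most $2$.

$(ii)\Rightarrow(iii)$ Let $c$ be the constant from $(ii)$, and fix $n$. Let $F:X\to Y$ and $f:H(2^n)\to X$ be as in the definition. By rescaling the metrics of $X$ and $Y$ by a common factor, we may assume that $\Lip(f)=1/3$ with respect to $d_H$. By \eqref{H}, the restriction of $f$ to $K$ satisfies the hypotheses of Proposition \ref{average} with $c/3$ in place of $c$. Here $r=n$. We average the conclusion over antipodal pairs and find $v\in V$ such that $\Lip(f_v)\leqslant1$ and
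$$\E\, d_Y(Ff_v(\ee),Ff_v(-\ee))\geqslant\Bigl(\frac c3-\frac{\lambda}{20n}\Bigr)n.$$
Hence $\limsup_na_n(\mathcal{F})\geqslant c/3$.

$(iii)\Rightarrow(i)$ This is proved in \cite{Causey}.
\end{proof}

The assumption on the domains cannot be removed. The identity of $G_1$ satisfies $(ii)$, while its constants $a_n$ are $O(n^{-1/2})$. By Theorem \ref{maps}, whenever an embedding of $G_1$ is written as $F\circ f$ with $f,F$ Lipschitz and $F$ defined on a Banach space, the map $F$ crudely factors the Hamming cubes. Thus a Lipschitz map with the best rate of decay of $a_n$ available to a linear operator need not factor through any of the super-Rosenthal operators of Beauzamy \cite{Beauzamy}, even if its domain is a subset of $\ell_1$.

\end{document}
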